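\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand\cO{\mathcal O}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bF{\mathbb F}
\newcommand\fS{\mathfrak S}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On Zariski K3 surfaces]
{On Zariski K3 surfaces related to the curves of Klein and Bolza}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura showed in 1987 that the superspecial K3 surface of odd characteristic $p$
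is a Zariski surface if $p \not\equiv 1 \pmod{12}$, and left the other primes open.
We show that it is a Zariski surface for every $p \geq 5$ which is inert in
$\bQ(\sqrt{-7})$ or in $\bQ(\sqrt{-2})$.
This settles the question for three quarters of the primes $p \equiv 1 \pmod{12}$,
among them all those below $193$.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the existence of inseparable parametrizations
of smallest possible degree for K3 surfaces in characteristic $p$.
A surface is called a \emph{Zariski surface} if it is the target of a purely inseparable
dominant rational map of degree $p$ from $\bP^2$.

The picture is complete in characteristic $2$, where all supersingular K3 surfaces are Zariski
(Rudakov--Shafarevich~\cite{RS}).
In odd characteristic much is known about the weaker property of unirationality.
Shioda~\cite{Shioda:some} proved it for supersingular Kummer surfaces,
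and a recent preprint of Zou~\cite{Zou} proves it for all supersingular K3 surfaces
of Artin invariant at most $9$.
The first test case for the Zariski property is the \emph{superspecial} K3 surface,
that is, the Kummer surface $\Km(E \times E)$ for a supersingular elliptic curve $E$.
Katsura~\cite{Katsura} proved that it is Zariski if $p \not\equiv 1 \pmod{12}$,
and Katsura--Sch\"utt~\cite{KS} extended this to all supersingular Kummer surfaces,
for the same primes (Theorem~\ref{thm:Katsura}).
For $p \geq 5$ this condition says that some supersingular elliptic curve
has an automorphism of order $3$ or $4$.
The paper~\cite{KS} also contains Zariski K3 surfaces of Artin invariants $2$ and $3$
under other congruence conditions.
As far as we know, the superspecial surface has not been shown to be Zariski
for any prime $p \equiv 1 \pmod{12}$.

We do this for infinitely many such primes,
using two curves of higher genus in place of elliptic curves.
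Throughout, $k$ is an algebraically closed field of odd characteristic $p$,
all varieties and morphisms are over $k$,
and $E$ is a supersingular elliptic curve.
A K3 surface is called \emph{supersingular} if its Picard number is $22$.
The Klein quartic gives the first of our two results.

\begin{theorem}
 \label{thm:Klein}
If $p \geq 5$ and $p \equiv 3$, $5$ or $6 \pmod 7$,
then $\Km(E \times E)$ is a Zariski surface.
\end{theorem}

The second comes from the Bolza curve $y^2 = x^5 - x$.

\begin{theorem}
 \label{thm:Bolza}
If $p \equiv 5$ or $7 \pmod 8$,
then $\Km(E \times E)$ is a Zariski surface.
\end{theorem}

A prime which is covered neither by these theorems nor by Theorem~\ref{thm:Katsura}
is congruent to $1$ modulo $24$ and to $1$, $2$ or $4$ modulo $7$.
Thus we obtain:

\begin{corollary}
 \label{cor:168}
The surface $\Km(E \times E)$ is Zariski if $p \not\equiv 1, 25,121 \pmod{168}$.
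In particular it is Zariski in every odd characteristic $p < 193$.
\end{corollary}

The density of the primes covered rises from $3/4$ to $15/16$,
the first new ones being $13$, $37$, $61$, $73$, $97$, $109$, $157$ and $181$.
We prove nothing about the three remaining residue classes.

Other supersingular K3 surfaces inherit a parametrization.

\begin{corollary}
 \label{cor:others}
Assume $p \not\equiv 1, 25, 121 \pmod{168}$.
\begin{enumerate}
 \item For every supersingular abelian surface $A$
  there is a purely inseparable dominant rational map
  $\bP^2 \dashrightarrow \Km A$ of degree at most $p^2$.
 \item Let $S$ be a supersingular K3 surface which is the reduction of a K3 surface
  of characteristic $0$ whose geometric N\'eron--Severi lattice has rank $20$
  and discriminant prime to $p$. Then $S$ is a Zariski surface.
\end{enumerate}
\end{corollary}

The method is to compare two quotients of a product $C \times C$ by one finite group.
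The quotient by the diagonal action is rational.
The Frobenius morphism of the second factor carries the diagonal action
to an action twisted by an automorphism of the group,
and for the primes in question the twisted quotient is birational to the superspecial K3 surface.
Neither ingredient is new on its own.
Hermann~\cite{Hermann} and Kani--Schanz~\cite{KaniSchanz} determined,
over the complex numbers, how the type of such a quotient of a product of modular curves
depends on the twist. Their lists contain the rational surface and the K3 surface
attached to the Klein quartic.
Twists of general product-quotient surfaces are studied by Bauer--Pignatelli~\cite{BP},
and partial Frobenius morphisms are a standard tool for Hilbert modular surfaces.
We verify directly in characteristic $p$ everything that we need about the quotients.

\medskip

Section~\ref{sec:prelim} reduces both theorems to a list of conditions
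on a curve with a group action (Proposition~\ref{prop:criterion}).
These conditions are checked for the Klein quartic in section~\ref{sec:Klein}
and for the Bolza curve in section~\ref{sec:Bolza},
which ends with the proof of Corollary~\ref{cor:others}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Known results on supersingular K3 surfaces}

\begin{theorem}
 \label{thm:known}
Let $S$ be a K3 surface.
\begin{enumerate}
 \item {\rm (Shioda~\cite{Shioda:example})}
  If $S$ is unirational, then it is supersingular.
 \item {\rm (Artin~\cite{Artin}, Ogus~\cite{Ogus})}
  If $S$ is supersingular, then $\NS(S)^\vee/\NS(S) \cong (\bZ/p)^{2\sigma}$
  for an integer $1 \leq \sigma \leq 10$, the Artin invariant of $S$.
 \item {\rm (Ogus~\cite[section 7]{Ogus})}
  If $S$ is supersingular and $\sigma = 1$, then $S \cong \Km(E \times E)$.
\end{enumerate}
\end{theorem}

The next theorem is used only in the two corollaries.

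\begin{theorem}[{Katsura~\cite{Katsura}, Katsura--Sch\"utt~\cite{KS}}]
 \label{thm:Katsura}
If $p \not\equiv 1 \pmod{12}$, then the Kummer surface of any supersingular abelian surface
is a Zariski surface.
\end{theorem}

\begin{lemma}
 \label{lem:superspecial}
Let $S$ be a supersingular K3 surface, and let $X$ be $S$ or the blow-up of $S$ at a point.
If $\NS(X)$ has a sublattice $M$ of corank $2$ with discriminant prime to $p$,
then $S \cong \Km(E \times E)$.
\end{lemma}

\begin{proof}
The lattices $\NS(X)$ and $\NS(S)$ have the same discriminant group $(\bZ/p)^{2\sigma}$.
Since $M \otimes \bZ_p$ is unimodular, it is an orthogonal direct summand of
$\NS(X) \otimes \bZ_p$, with complement of rank $2$.
So the discriminant group is generated by two elements, and $\sigma = 1$.
\end{proof}

\subsection{Quotients of the square of a curve}

In this subsection $C$ is a smooth projective curve of genus $g \geq 2$
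and $G \subset \Aut(C)$ is a subgroup of order prime to $p$.
The stabilizer $G_P$ of a point $P \in C$ is then cyclic
and acts faithfully on the cotangent line at $P$.
By the \emph{eigenvalue} of $\gamma \in G_P$ at $P$ we mean its eigenvalue on this line.

For $\alpha \in \Aut(G)$, let $G$ act on $C \times C$ by
\[
 \gamma \cdot (P,Q) = (\gamma P, \alpha(\gamma) Q).
\]
We call this the \emph{$\alpha$-action}.
Write $Y_\alpha$ for the quotient and $X_\alpha$ for its minimal resolution.
Only finitely many points of $C \times C$ have a nontrivial stabilizer,
and away from them the quotient map is \'etale.
Their images $y \in Y_\alpha$ are tame cyclic quotient singularities,
of some type $\frac{1}{n_y}(1,q_y)$.
Such a point is resolved by a Hirzebruch--Jung chain.
We denote by $l_y$ the number of curves in the chain,
by $\Delta_y$ the discrepancy divisor supported on it, and put $\kappa_y = -\Delta_y^2$.
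The chain is negative definite of discriminant $\pm n_y$,
and the canonical class has nonnegative degree on each of its curves.
We shall need the following values.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
 \text{type} & \text{self-intersections} & \text{coefficients of } -\Delta_y & l_y & \kappa_y \\ \hline
 A_{n-1} = \frac1n(1,n-1) & -2,\dots,-2 & 0,\dots,0 & n-1 & 0 \\
 \frac13(1,1) & -3 & \frac13 & 1 & \frac13 \\
 \frac17(1,3) \cong \frac17(1,5) & -3,-2,-2 & \frac37,\frac27,\frac17 & 3 & \frac37 \\
 \frac18(1,5) & -2,-3,-2 & \frac14,\frac12,\frac14 & 3 & \frac12
\end{array}
\]
Note that a regular pluricanonical form on $X_\alpha$ pulls back to an invariant
pluricanonical form on $C \times C$.
The pull-back is regular outside a finite set, and hence everywhere.

\begin{lemma}
 \label{lem:invariants}
The canonical class $K$ and the $\ell$-adic Euler number $e$ of $X_\alpha$ satisfy
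\[
 K^2 = \frac{8(g-1)^2}{|G|} - \sum_y \kappa_y, \qquad
 e = \frac{4(g-1)^2}{|G|} + \sum_y \Bigl( l_y + 1 - \frac{1}{n_y} \Bigr).
\]
Moreover $\NS(X_\alpha)$ contains a lattice of rank $2 + \sum_y l_y$
with discriminant prime to $p$.
\end{lemma}

\begin{proof}
The class $K_{Y_\alpha}$ pulls back to $K_{C \times C}$, whose square is $8(g-1)^2$.
This gives the first formula.

The Euler number of $Y_\alpha$ is the average over $G$ of the Lefschetz numbers on $C \times C$.
The identity contributes $4(g-1)^2$.
Any other element has isolated transversal fixed points, and contributes their number.
Above $y$ there are $|G|/n_y$ points, each fixed by $n_y - 1$ nontrivial elements.
Hence $e(Y_\alpha) = 4(g-1)^2/|G| + \sum_y (1 - 1/n_y)$,
and resolving $y$ adds $l_y$.

Let $F_1$ and $F_2$ be general fibers of the two projections $X_\alpha \to C/G$.
They are disjoint from the exceptional curves, and $F_1^2 = F_2^2 = 0$, $F_1 \cdot F_2 = |G|$.
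Together with the exceptional curves they span a lattice of discriminant
$\pm |G|^2 \prod_y n_y$.
\end{proof}

\begin{lemma}
 \label{lem:rational}
Assume that $C/G \cong \bP^1$ and that some $P \in C$ has a stabilizer of order $n$ with
$n > 2g$ and $|G|/n > 4g-4$.
Then $X_{\id}$ is rational.
\end{lemma}

\begin{proof}
Castelnuovo's criterion, which holds in all characteristics~\cite{Zariski},
asks for the vanishing of $H^1(\cO)$ and of the second plurigenus.
As $|G|$ is prime to $p$ and $Y_\id$ has rational singularities, we have
\[
 H^1(X_\id, \cO) = H^1(C \times C, \cO)^G = H^1(C/G, \cO)^{\oplus 2} = 0 .
\]

Let $\theta$ be the pull-back to $C \times C$ of a bicanonical form on $X_\id$.
Choose a local parameter at $P$ which is an eigenvector for $G_P$,
and let $t_1, t_2$ be the resulting coordinates at $(P,P)$.
The image of this point is of type $\frac1n(1,1)$,
and $u = t_1^n$, $v = t_2/t_1$ are coordinates on a chart of its resolution.
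Write $\theta = \varphi(t_1,t_2) (dt_1 \wedge dt_2)^2$.
Since $du \wedge dv = n t_1^{n-2} dt_1 \wedge dt_2$,
regularity along $u = 0$ forces $t_1^{2(n-2)}$ to divide $\varphi(t_1, t_1 v)$.
So $\theta$ has multiplicity at least $2n - 4 > 4g - 4$ at $(P,P)$.

On a fiber of either projection, $\theta$ restricts to a section of a line bundle
of degree $4g-4$.
It therefore vanishes on $\{P\} \times C$,
and by invariance on $\{\gamma P\} \times C$ for all $\gamma \in G$.
Then its restriction to any $C \times \{Q\}$ has at least $|G|/n > 4g-4$ zeros.
Hence $\theta = 0$.
\end{proof}

\begin{lemma}
 \label{lem:K3}
Assume that $X_\alpha$ has $K^2 = -1$ and $e = 25$.
Assume also that, for every nonzero regular $2$-form $\theta$ on $C \times C$
invariant under the $\alpha$-action,
$\divi \theta$ is reduced and $G$ permutes its components transitively.
Then $X_\alpha$ is the blow-up of a K3 surface at one point.
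\end{lemma}

\begin{proof}
Noether's formula gives $\chi(\cO) = 2$, so $X_\alpha$ has a nonzero regular $2$-form.
By the assumption, its divisor is $D_0 + R$,
where $D_0$ is an integral curve and $R$ is an effective divisor
supported on the exceptional curves of $X_\alpha \to Y_\alpha$.
From $K \cdot R \geq 0$ and $K^2 = -1$ we get $K \cdot D_0 < 0$,
and then $D_0^2 = K \cdot D_0 - R \cdot D_0 < 0$.
Thus $D_0$ is a $(-1)$-curve, and
\[
 R^2 = (K - D_0)^2 = -1 + 2 - 1 = 0 .
\]
By negative definiteness $R = 0$.
Contracting $D_0$ yields a smooth surface with trivial canonical bundle and $\chi(\cO) = 2$,
that is, a K3 surface.
\end{proof}

\subsection{A criterion}

\begin{proposition}
 \label{prop:criterion}
Let $C$, $G$ and $\alpha$ be as above, and assume the following.
\begin{enumerate}
 \item The hypotheses of Lemma~\ref{lem:rational} hold.
 \item There is a purely inseparable morphism $\psi \colon C \to C$ of degree $p$
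  with $\psi \circ \gamma = \alpha(\gamma) \circ \psi$ for all $\gamma \in G$.
 \item The surface $X_\alpha$ has $K^2 = -1$, $e = 25$ and $\sum_y l_y = 19$.
 \item The invariant $2$-forms satisfy the hypothesis of Lemma~\ref{lem:K3}.
\end{enumerate}
Then $\Km(E \times E)$ is a Zariski surface, birational to $X_\alpha$.
\end{proposition}

\begin{proof}
By (2), the morphism $\id \times \psi$ is equivariant for the diagonal action on its source
and the $\alpha$-action on its target.
It defines a $G$-equivariant extension of function fields $L \subset L'$ of degree $p$,
with $L'^p \subset L$.
Since $G$ acts faithfully on both fields we have $[L'^G : L^G] = p$,
and clearly $(L'^G)^p \subset L^G$.
So $X_\id \dashrightarrow X_\alpha$ is purely inseparable of degree $p$.
By (1) its source is rational, and hence $X_\alpha$ is a Zariski surface.

By (3), (4) and Lemma~\ref{lem:K3}, $X_\alpha$ is a K3 surface $S$ blown up at one point.
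Being unirational, $S$ is supersingular, and $\NS(X_\alpha)$ has rank $23$.
Lemma~\ref{lem:invariants} provides a sublattice of rank $21$ with discriminant prime to $p$.
Now Lemma~\ref{lem:superspecial} gives $S \cong \Km(E \times E)$.
\end{proof}

Condition (2) will be obtained in the following way.
Suppose that $C$ is given by equations over $\bF_p$.
Raising the coordinates to the $p$-th power is then a purely inseparable
$k$-morphism $F \colon C \to C$ of degree $p$.
For $\gamma \in \Aut(C)$ let $\gamma^{(p)}$ be the automorphism
whose coefficients are the $p$-th powers of those of $\gamma$,
so that $F \circ \gamma = \gamma^{(p)} \circ F$.
If $G$ is stable under $\gamma \mapsto \gamma^{(p)}$, then for any $\delta \in G$ the pair
\[
 \psi = \delta \circ F, \qquad \alpha(\gamma) = \delta \gamma^{(p)} \delta^{-1}
 \tag{$*$}
\]
satisfies (2).

\section{Proof of the result modulo $7$} \label{sec:Klein}

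Here we prove Theorem~\ref{thm:Klein}, so $p \geq 5$ and $p \equiv 3,5,6 \pmod 7$.
Steps (1)--(4) below verify conditions (1)--(4) of Proposition~\ref{prop:criterion}
for the Klein quartic
\[
 C \colon x_0^3 x_1 + x_1^3 x_2 + x_2^3 x_0 = 0 ,
\]
a smooth curve of genus $3$.

\medskip

Step (1).
We recall the classical facts in characteristic $0$ (see~\cite[sections 1 and 2]{Elkies}).
The automorphism group of the quartic is the simple group $\PSL_2(\bF_7)$ of order $168$,
and it is given by matrices over $\bZ[\zeta_7, 1/7]$.
The quotient is $\bP^1$, and there are exactly three orbits with nontrivial stabilizers,
of orders $2$, $3$ and $7$.

Let $G \subset \Aut(C)$ be the reduction of this group.
Since $p \nmid 168$, the fixed scheme of a nontrivial element is finite \'etale over the base
near $p$. So the action remains faithful, and the description of the orbits
and of the quotient remains true over $k$.
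The group in characteristic $0$ is stable under Galois conjugation,
hence $G$ is stable under $\gamma \mapsto \gamma^{(p)}$.
Lemma~\ref{lem:rational} applies with $n = 7$, because $7 > 6$ and $24 > 8$.

\medskip

Step (2).
Fix a primitive $7$-th root of unity $\zeta \in k$.
The group $G$ contains the cyclic permutation $r$ of the coordinates and the element
\[
 s \colon (x_0 : x_1 : x_2) \mapsto (\zeta x_0 : \zeta^4 x_1 : \zeta^2 x_2) .
\]
The conjugates of $s$ under $\langle r \rangle$ are $s$, $s^2$ and $s^4$.
We have $s^{(p)} = s^p$, and $-p \equiv 1$, $2$ or $4 \pmod 7$.
So we can choose $\delta \in \langle r \rangle$ in $(*)$ such that
\[
 \alpha(s) = s^{-1} .
\]

\medskip

Step (3).
Let $P_i$ be the point of $C$ at which only $x_i$ is nonzero.
The coordinate lines cut out the divisors
\[
 \divi x_0 = P_1 + 3P_2, \qquad \divi x_1 = P_2 + 3P_0, \qquad \divi x_2 = P_0 + 3P_1 .
 \tag{$**$}
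\]
Thus $x_2/x_0$, $x_0/x_1$, $x_1/x_2$ are local parameters at $P_0$, $P_1$, $P_2$.
These three points are the fixed points of $s$,
and its eigenvalues there are $\zeta$, $\zeta^4$, $\zeta^2$.

\begin{claim}
The singular points of $Y_\alpha$ are four of type $A_1$ and one each of the types
$\frac13(1,1)$, $A_2$, $A_6$, $\frac17(1,3)$ and $\frac17(1,5)$.
\end{claim}

\begin{proof}
Let $m \in \{2,3,7\}$ and fix $P \in C$ with $|G_P| = m$.
Each orbit in $C \times C$ with stabilizers of order $m$ contains exactly one point
with first coordinate $P$.
So these orbits correspond to the fixed points of $\alpha(G_P)$ on $C$.
The subgroups of $G$ of order $m$ are conjugate to each other,
and there are $21$, $28$, $8$ of them for $m = 2,3,7$.
Each therefore has $84/21 = 4$, $56/28 = 2$, $24/8 = 3$ fixed points respectively.

For $m = 2$ this gives four points of type $A_1$.
An element of order $3$ is conjugate to its inverse,
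so its eigenvalues at its two fixed points are the two primitive cube roots of unity.
This gives the types $\frac13(1,1)$ and $\frac13(1,2)$.
For $m = 7$ take $P = P_0$.
The points $(P_0,P_0)$, $(P_0,P_1)$, $(P_0,P_2)$, on which $s$ acts as $(s,s^{-1})$,
give the types $\frac17(1,-1)$, $\frac17(1,-4)$, $\frac17(1,-2)$.
\end{proof}

Hence $\sum_y l_y = 4 + 1 + 2 + 6 + 3 + 3 = 19$, and by Lemma~\ref{lem:invariants}
\begin{align*}
 K^2 &= \frac{32}{168} - \frac13 - 2 \cdot \frac37 = -1, \\
 e &= \frac{16}{168} + 4 \cdot \frac32 + \frac53 + \frac83 + \frac{48}{7} + 2 \cdot \frac{27}{7} = 25 .
\end{align*}

\medskip

Step (4).
Let $\omega_i$ be a regular $1$-form on $C$ with divisor $\divi x_i$.
These forms are a basis of $H^0(C,\Omega^1)$ consisting of eigenvectors of $s$.
Since $\omega_i$ does not vanish at $P_i$,
the eigenvalues are $\zeta$, $\zeta^4$, $\zeta^2$, which are distinct.
A nonzero invariant $2$-form is fixed by $(s,s^{-1})$, so it has the shape
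\[
 \theta = \sum_i c_i \, \mathrm{pr}_1^* \omega_i \wedge \mathrm{pr}_2^* \omega_i .
\]
The span of the $\omega_i$ with $c_i \neq 0$ is the smallest subspace $W$ such that
$\theta \in W \otimes H^0(C,\Omega^1)$, and is therefore $G$-stable.
As $r$ permutes the lines $k\omega_i$ cyclically, all the $c_i$ are nonzero.
Writing $x'_i$ for the coordinates on the second factor, we see that $D = \divi\theta$ is given by
\[
 c_0 x_0 x'_0 + c_1 x_1 x'_1 + c_2 x_2 x'_2 = 0 .
\]

\begin{claim}
The curve $D$ is reduced and irreducible.
\end{claim}

\begin{proof}
Each fiber of either projection $D \to C$ is the intersection of $C$ with a line.
So both projections are finite of degree $4$.
Every component of $D$ thus meets $\{P_0\} \times C$, on which $D$ cuts out
$(P_0,P_1) + 3(P_0,P_2)$.
Let $t_1, t_2$ be local parameters on the two factors.
By $(**)$, a local equation of $D$ is
\[
 \varepsilon_0 t_2 + \varepsilon_1 t_1^3 + \varepsilon_2 t_1 t_2^3
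 \quad \text{at } (P_0,P_1), \qquad
 \varepsilon'_0 t_2^3 + \varepsilon'_1 t_1^3 t_2 + \varepsilon'_2 t_1
 \quad \text{at } (P_0,P_2),
\]
with units $\varepsilon_i$, $\varepsilon'_i$.
So $D$ is smooth at both points.
It follows that $D$ is reduced and has at most two components.

Suppose that it has two, and let $D'$ be the one through $(P_0,P_1)$.
Then $D'$ has degree $1$ over the first factor, so it is the graph of a morphism $C \to C$
of degree at most $4$.
The local equation shows that this morphism has ramification index $3$ at $P_0$,
so its degree is $3$ or $4$.
It is separable because $p \geq 5$.
This contradicts the Hurwitz formula.
\end{proof}

All four conditions hold, and Theorem~\ref{thm:Klein} follows from
Proposition~\ref{prop:criterion}. \qed

\begin{remark}
The congruence has a modular explanation, which the proof does not use.
The Klein quartic is the modular curve of level $7$, and
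the two quotients parametrize pairs of elliptic curves with an isomorphism $E_1[7] \cong E_2[7]$,
up to scalars, which raises the Weil pairing to a square or to a nonsquare power
(see~\cite{KaniSchanz}).
Our map composes this isomorphism with the Frobenius isogeny $E_2 \to E_2^{(p)}$,
and so multiplies the exponent by $p$.
\end{remark}

\section{Proof of the result modulo $8$} \label{sec:Bolza}

We turn to Theorem~\ref{thm:Bolza}, so that $p \equiv 5,7 \pmod 8$.
We go through the same four steps for the curve of genus $2$
\[
 C \colon y^2 = x^5 - x .
\]
Let $\iota$ be its hyperelliptic involution,
let $\zeta \in k$ be a primitive $8$-th root of unity, and put $i = \zeta^2$.

\medskip

Step (1).
The transformations $x \mapsto ix$ and $x \mapsto (1+x)/(1-x)$ generate the octahedral group
$\fS_4$, which permutes the branch points $0, \infty, \pm 1, \pm i$.
On $\bP^1$ it has three orbits with nontrivial stabilizers:
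these $6$ points, an orbit of $8$ points and an orbit of $12$ points.
Let $G$ be the group of all automorphisms of $C$ lying over $\fS_4$.
It has order $48$, it is stable under $\gamma \mapsto \gamma^{(p)}$, and $C/G \cong \bP^1$.
Its orbits with nontrivial stabilizers are
the $6$ Weierstrass points, an orbit of $16$ points and an orbit of $24$ points,
with stabilizers of orders $8$, $3$ and $2$.
Lemma~\ref{lem:rational} applies with $n = 8$, because $8 > 4$ and $6 > 4$.

\medskip

Step (2).
The group $G$ contains
\[
 s \colon (x,y) \mapsto (\zeta^2 x, \zeta y), \qquad
 r \colon (x,y) \mapsto (-1/x, y/x^3),
\]
and we have $s^4 = \iota$ and $r s r^{-1} = s^3$.
The element $s^{(p)} = s^p$ equals $s^{-1}$ or $s^{-3}$.
Taking $\delta = 1$ or $\delta = r$ in $(*)$ accordingly, we obtain
\[
 \alpha(s) = s^{-1}, \qquad \text{and hence} \qquad \alpha(\iota) = \iota .
\]

\medskip

Step (3).
Let $P_0$ and $P_\infty$ be the points over $x = 0$ and $x = \infty$.
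Local parameters there are $y$ and $y/x^3$,
so the eigenvalues of $s$ are $\zeta$ at $P_0$ and $\zeta^3$ at $P_\infty$.

\begin{claim}
The singular points of $Y_\alpha$ are one of type $A_7$, one of type $\frac18(1,5)$,
two of type $\frac13(1,1)$, two of type $A_2$ and three of type $A_1$.
\end{claim}

\begin{proof}
Let $(P,Q)$ have a nontrivial stabilizer. We distinguish three cases by the order of $G_P$.

If $|G_P| = 8$, we may assume $P = P_0$.
The stabilizer of $(P,Q)$ contains $\iota$, so $Q$ is a Weierstrass point.
The orbits of $\langle s \rangle$ on the Weierstrass points are $\{P_0\}$, $\{P_\infty\}$
and the set of the other four.
They give the types $\frac18(1,-1)$, $\frac18(1,-3)$ and $A_1$.

In the other two cases $|G_P|$ is prime, and as in section~\ref{sec:Klein}
the singular points correspond to the fixed points of $\alpha(G_P)$ on $C$.
An element of order $3$ has two fixed points on $\bP^1$, with mutually inverse eigenvalues.
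They are not branch points, and the element fixes all four points of $C$ above them.
This gives two points of type $\frac13(1,1)$ and two of type $\frac13(1,2)$.

Finally, if $|G_P| = 2$, then $\alpha(G_P)$ is generated by an involution other than $\iota$.
By the Hurwitz formula and the uniqueness of the hyperelliptic involution,
it has exactly two fixed points.
This gives two more points of type $A_1$.
\end{proof}

Hence $\sum_y l_y = 7 + 3 + 2 + 4 + 3 = 19$, and by Lemma~\ref{lem:invariants}
\begin{align*}
 K^2 &= \frac{8}{48} - \frac12 - 2 \cdot \frac13 = -1, \\
 e &= \frac{4}{48} + \frac{63}{8} + \frac{31}{8} + 2 \cdot \frac53 + 2 \cdot \frac83 + 3 \cdot \frac32 = 25 .
\end{align*}

\medskip

Step (4).
The forms $\omega_0 = dx/y$ and $\omega_1 = x\,dx/y$ are eigenvectors of $s$
with the distinct eigenvalues $\zeta$ and $\zeta^3$,
and $r$ interchanges the lines that they span.
By the argument used for the Klein quartic, a nonzero invariant $2$-form is
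\[
 \theta = c_0 \, \mathrm{pr}_1^*\omega_0 \wedge \mathrm{pr}_2^*\omega_0
 + c_1 \, \mathrm{pr}_1^*\omega_1 \wedge \mathrm{pr}_2^*\omega_1,
 \qquad c_0 c_1 \neq 0 .
\]
Its divisor $D$ is the inverse image of the curve $c_0 + c_1 x x' = 0$ in $\bP^1 \times \bP^1$,
which is the graph of an automorphism of $\bP^1$ sending $0$ to $\infty$.
The map $C \times C \to \bP^1 \times \bP^1$ is \'etale over the generic point of this graph.
So $D$ is reduced, and it is finite of degree $2$ over each factor.

If $D$ is irreducible, condition (4) holds.
Otherwise $D$ has two components, and each is the graph of an automorphism $\mu$ of $C$
with $\mu(P_0) = P_\infty$.
If such a graph were stable under $(s,s^{-1})$, we would have $\mu s \mu^{-1} = s^{-1}$.
The eigenvalue $\zeta$ of $s$ at $P_0$ would then equal the eigenvalue $\zeta^{-3}$
of $s^{-1}$ at $P_\infty$, which is false.
So $(s,s^{-1})$ interchanges the two components, and condition (4) holds again.

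Proposition~\ref{prop:criterion} now gives Theorem~\ref{thm:Bolza}. \qed

\medskip

It remains to treat the other surfaces mentioned in the introduction.

\begin{proof}[Proof of Corollary~{\rm \ref{cor:others}}]
(1) By Oort~\cite{Oort}, a supersingular abelian surface is isomorphic either to $E \times E$
or to the quotient of $E \times E$ by a subgroup scheme isomorphic to $\alpha_p$.
In the second case the quotient isogeny is purely inseparable of degree $p$
and commutes with $-1$.
As in the proof of Proposition~\ref{prop:criterion}, it induces a purely inseparable map
$\Km(E \times E) \dashrightarrow \Km A$ of degree $p$.
Compose this with the parametrization of Corollary~\ref{cor:168}.

(2) Specialization embeds the given lattice of rank $20$ isometrically in $\NS(S)$.
By Lemma~\ref{lem:superspecial} we have $S \cong \Km(E \times E)$,
and Corollary~\ref{cor:168} applies.
\end{proof}

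\end{document}
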